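# Virtual-move Parallel Tempering over All Permutations in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virtual-move parallel tempering improves statistical averages by including all pair swaps of $N$ replicas. Including all $N!$ permutations lowers the variance further, but requires matrix permanents. We show that these complete averages can be computed deterministically, for any spacing of the temperatures and energies, at a cost almost linear in $N$. The cost grows more slowly than any power of the inverse error or of the energy range. The result is analytical and asymptotic, and we report no simulations.

---

Generating configurations is the expensive part of a molecular simulation, so it pays to extract as much as possible from each one. This matters most for the Landau free energy $-kT\ln P(Q)$, whose barriers lie at rarely visited values of the order parameter $Q$.

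In parallel tempering [1], $N$ replicas are simulated at inverse temperatures $\beta_i$ and occasionally exchanged. Let $E_j$ and $O_j$ be the energy and the value of an observable in replica $j$. Building on the recycling of rejected moves [2], Coluzza and Frenkel [3] replaced the measurement $O_i$ by

$$V_i=\frac1{N-1}\sum_{j\ne i}\big[(1-p_{ij})O_i+p_{ij}O_j\big],\qquad p_{ij}=\frac1{1+e^{-(\beta_i-\beta_j)(E_i-E_j)}}.\tag1$$

Later work included multiple exchanges [4] and then all permutations, a limit known as infinite swapping [5]:

$$\bar O_i=\sum_jP_{ij}O_j,\qquad P_{ij}=\frac1Z\sum_{\sigma:\,\sigma(i)=j}\prod_kA_{k\sigma(k)},\qquad A_{ij}=e^{-\beta_iE_j}.\tag2$$

Here $Z$ is the permanent of $A$ [6].

Known exact evaluations of Eq. 2 take exponential time, and permanents of this form include algebraically hard families [7]. Simulations therefore use subgroups of permutations [5] or sample the permutations [8]. Randomized permanent algorithms reach error $\varepsilon$ in $\tilde O(N^3\varepsilon^{-2})$ operations [9]. For general matrices, deterministic polynomial algorithms guarantee only a factor $e^{o(N)}$ [10]. Arbitrary accuracy is available for restricted classes, such as matrices with comparable entries [11] and equally spaced data [12], with exponents that depend on the class.

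In the present paper we show that Eq. 2 asymptotically needs fewer operations than the $N^2$ terms of Eq. 1.

**Theorem.** *Let $N\ge2$ and $0<\varepsilon\le\frac12$. For arbitrary real $\beta_i,E_j,O_j$, put*

$$R=(\beta_{\max}-\beta_{\min})(E_{\max}-E_{\min}),\qquad \Lambda=\ln\frac{N(2+R)}\varepsilon .$$

*A deterministic algorithm computes $Z$ with relative error $\varepsilon$, and all $N$ averages $\bar O_i$ with absolute error $\varepsilon\max_j|O_j|$, in*

$$N\exp\!\big(O(\Lambda^{2/3}\ln^2\Lambda)\big)$$

*operations. This is $N^{1+o(1)}$ whenever $R$ and $1/\varepsilon$ are polynomial in $N$.*

Arithmetic, comparisons and elementary functions count as single operations.

The proof represents a permutation as a flow through a one-dimensional network, which is summed by transfer matrices. We locate the typical flow and show that a sparse lattice of nearby flows suffices. The tools we borrow are smoothing by log-concave tilts [13], the van der Waerden bound with matrix scaling [14], the energy argument for Saint-Venant's principle [15], doubly centered expansions of permanents [16], and the Fourier sparsity of sums of categorical variables [17].

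We replace $\Lambda$ by a large constant multiple of itself and use the following conventions.

- A quantity is *negligible* if it is at most $e^{-\Lambda}$ times fixed powers of $N$ and $\Lambda$.
- $C$ and $\theta$ denote large and small absolute constants, and $\asymp$ means equality up to such constants.
- $\Pi$ denotes a fixed power of $\Lambda$ that may change from line to line. $H$ is a fixed power of $\Lambda$, chosen last and much larger than every $\Pi$.
- $\delta=\exp(-\Lambda^{1/3})$ and $K=\lceil\Lambda^{2/3}\rceil$.

The case $R=0$ is trivial. Otherwise sorting, shifting and rescaling give $A_{ij}=e^{x_iy_j}$, where both sequences are nondecreasing from $0$ to $\sqrt R$.

**Step 1: the pairs that matter.** Let $\psi$ be a convex piecewise linear function on $[-1,\sqrt R+1]$, with slope $x_1$ below $y_1$, slope $x_k$ between $y_{k-1}$ and $y_k$, and slope $x_N$ above $y_N$. The points $(X,Y)$ with $X\in\partial\psi(Y)$ form an unbounded staircase $\Gamma$ through all $(x_k,y_k)$. Call $(x,y)$ *near* if $(X-x)(y-Y)\le3\Lambda$ for all $(X,Y)\in\Gamma$.

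If $(x_i,y_j)$ is not near, then $P_{ij}\le e^{-3\Lambda}$. To see this, suppose the offending point has $X>x_i$; the other case is symmetric. It lies between $(x_k,y_k)$ and $(x_{k+1},y_{k+1})$ for some $i\le k<j$. A permutation with $\sigma(i)=j$ has a first $i'>k$ with $\sigma(i')\le k$. Exchanging $\sigma(i)$ and $\sigma(i')$ is injective and multiplies the weight by at least $e^{3\Lambda}$.

Any two near points satisfy

$$(x'-x)(y-y')\le12\Lambda.\tag3$$

Indeed, if the left side is positive, the line through the points meets $\Gamma$. One of them is at least half their separation away from the intersection.

Let $Y(X)$ and $s(X)$ be the mean and standard deviation of the density proportional to $e^{(Xy-\psi(y))/\Lambda}$. By log-concavity, its third central moment is $O(s^3)$, and within $s/9$ of the mean it is at least $1/16$ of its maximum [13]. Differentiation gives $Y'=s^2/\Lambda$ and $|(\Lambda/s)'|=O(1)$. The density bound and the subgradient inequality show that $(X,y)$ is near whenever $|y-Y(X)|\le s/9$.

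Start at $X_0=-2\Lambda$ and take steps $d_k=X_{k+1}-X_k\approx\theta\Lambda/s(X_k)$ until $\sqrt R+2\Lambda$ is passed. Put $Y_k\approx Y(X_k)$. It suffices to know $Y$ and $s$ to a small fixed fraction of $s$, which bisection and a Riemann sum achieve in $\Pi$ operations. The points $(X_k,Y_k)$ are then near, and

$$d_{k+1}\asymp d_k,\qquad Y_{k+1}-Y_k\asymp\Lambda/d_k .$$

The density decays from its mode at rate at least $\operatorname{dist}(X,\{x_i\})/\Lambda$. Hence $d_k\gtrsim\operatorname{dist}(X_k,\{x_i\})$. Also $\Lambda/(\sqrt R+2)\lesssim d_k\lesssim\sqrt R+\Lambda$, so there are $O(N\Lambda)$ steps.

*Cell* $k$ consists of a *block* of rows, those with $x_i\in[X_k,X_{k+1})$, followed by a block of columns, those with $y_j\in[Y_k,Y_{k+1})$. We number all blocks consecutively. *Cut* $b$ separates blocks $b$ and $b+1$.

Consider a near pair whose row and column lie in cells $k_0\le k_1$. Equation 3 gives $(X_k-X_{k_0+1})(Y_{k+1}-Y_k)\le12\Lambda$ for $k_0<k<k_1$. Thus $d_{k_0}+\dots+d_k\le Cd_k$ throughout $[k_0,k_1]$. These partial sums grow geometrically, so

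$$d_k\le C\,2^{-\theta(k'-k)}d_{k'}\qquad(k\le k')\tag4$$

on this interval.

Partition the cells greedily into maximal intervals satisfying Eq. 4. By maximality, $k_1$ lies in the interval of $k_0$ or in the next one. A *forward lane* connects the rows of one interval to all later columns of that interval and the next. Equation 4 holds on the whole lane with a larger $C$.

*Backward lanes*, for columns that precede their rows, are defined by exchanging $x$ and $y$. Every near pair belongs to exactly one lane. Each lane spans at most $\ell=O(\Lambda)$ blocks, and at most four lanes cross any cut.

**Step 2: the network.** We describe a forward lane; backward lanes are symmetric. Let $t_b$ be the sum of $d_k^2/\Lambda$ over its blocks up to $b$, where $k$ always denotes the cell of the block concerned. By Eq. 4, both $t_b$ and $t_{b+1}-t_b$ are of order $d_k^2/\Lambda$. Rows of the lane up to block $b$ have $x=X_k+O(d_k)$. Its columns from $b$ onward have $y=Y_k+O(\Lambda/d_k)$.

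Write $\varphi_t$ for the centered Gaussian density of variance $t$. For a row in block $b$ and a column in block $b'>b$,

$$e^{xy}=\int\varphi_{t_b}(w_b-x)\prod_{p=b}^{b'-1}\varphi_{t_{p+1}-t_p}(w_{p+1}-w_p)\;e^{yw_{b'}-t_{b'}y^2/2}\,dw.\tag5$$

Under the normalized integrand, $w_p$ has mean $x+t_py$ and variance $t_p$. Replace each integral by a sum over a grid of spacing $\theta d_k/\Lambda$ in the interval $|w_p-X_k-t_pY_k|\le Cd_k$. Each grid has $O(\Lambda)$ points. The relative error is negligible, by Poisson summation in one variable at a time and the Gaussian tail bound.

At a cut with time increment $\Delta$, the variable $\zeta=(w+w')/\sqrt\Delta$ ranges over an interval of length $O(\sqrt\Lambda)$. Put $h=\Lambda^{-1/6}$, and let $u$ run over the points of $h\mathbb Z$ within $2\sqrt\Lambda$ of that interval. Poisson summation gives

$$1/g(w,w'):=\sum_uh\,\varphi_1(u-\zeta)=1+O(\delta^{19}).$$

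The terms in $ww'$ cancel in the exponent of $\varphi_\Delta(w'-w)\varphi_1(u-\zeta)$. Therefore

$$\varphi_\Delta(w'-w)=\sum_ua_u(w)\,a'_u(w')\,g(w,w'),\tag6$$

with positive $a_u,a'_u$. Each term is a *channel*. There are $O(K)$ channels at each cut.

Divide both sides of each cell into $\lceil\Lambda\rceil$ equal parts. This defines *classes* of rows and of columns. In every lane, the logarithmic derivative in $x$ of a row's factor is $Y_k+O(\Lambda/d_k)$. Rows of one class therefore have proportional weights up to a bounded factor, and so do columns.

Form a graph $G$ whose vertices are the classes, the grid points, and two vertices per channel. Those two are joined by a *channel edge*, and each is joined to the grid on its side. A class is joined to the grids of its own block in its own lanes. Orienting the edges from rows toward columns makes $G$ acyclic. Block $b$ owns the edges at its classes and at cut $b$, at most $\Pi$ in all.

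A *route* from $i$ to $j$ is a directed path between their classes, weighted by Eqs. 5 and 6. A *configuration* is a permutation together with a route for each row. From now on $Z$, $P$ and expectations refer to configurations, which changes $P$ and $\ln Z$ negligibly. Let $n_e$ count the routes through edge $e$.

We also need a simplified route weight. Replace each $g$ by $1-\delta$, and replace the row and column factors by suitable multiples of those of class representatives. The result lies between $\kappa$ and $1$ times the true weight, for a constant $\kappa>0$. It is a product of a row constant, a column constant and edge weights. Declare each route *plain* independently, with probability equal to this ratio, and let $n^\circ_e$ count the plain routes through $e$.

**Step 3: the typical flow.** Let $A^0$ be $A$ with the pairs outside the lanes set to zero. The range of partners of a row moves monotonically with the row, so

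$$A^0_{ij}A^0_{i'j'}\le A^0_{ij'}A^0_{i'j}\qquad(i<i',\ j>j').\tag7$$

Let $W\le\Pi$ be a power of two, fixed below. The *main cuts* are the multiples of $W$. We add empty blocks so that both ends are main cuts.

Fix a main cut, and let $I$ index the rows within $4W$ blocks of it. For a set $T$ of columns that can be matched to $I$, let $S^T$ be the doubly stochastic matrix on $I\times T$ that minimizes $\sum S\ln(S/A^0)$. It is a limit of row and column scalings of $A^0$. Spreading each entry over its routes, in proportion to their weights, gives edge flows $m^T_e$. Define $m_e=m_e^I$, using the main cut nearest to $e$.

*(A) If $T=\sigma(I)$ for some configuration, then $S^T-S^I$ is negligible within $W$ blocks of the main cut.*

To prove this, let $S(\lambda)$ be the minimizer with unit row sums and column sums $(1-\lambda)1_I+\lambda1_T$. It is continuous on $[0,1]$. On $(0,1)$ it is smooth with fixed support, and

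$$\dot S_{ij}=S_{ij}(v_i-v'_j)$$

for some potentials $v,v'$. Call $S_{ij}(v_i-v'_j)^2$ the *energy* of the pair. By optimality, $S$ inherits Eq. 7.

Take a cut within $3W$ blocks of the main cut, and let $t$ be the total number of rows before it. A pair *crosses forward* if $i\le t<j$, and *backward* if $j\le t<i$. Crossing pairs lie within $O(\ell)$ blocks of that cut, because $(i,i)$ is always near. The sets $T$ and $I$ contain equally many columns $j\le t$. Hence the forward and backward masses of $S$ are equal for every $\lambda$.

Split the classes at $t$. On each nearby pair of classes, $S$ is constant up to a bounded factor. If a forward and a backward pair of classes both have mass at least $\tau$, then by Eq. 7 so does one of the two pairs linking them. The heaviest pair in each direction carries at least a fraction $1/\Pi$ of the crossing mass. Consequently:

*(B) A crossing pair of classes of mass $\tau$ is linked to the heaviest forward pair by a chain of $O(1)$ pairs, each of mass at least $\tau/\Pi$.*

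The energy on a pair of classes is comparable to its mass times the sum of three terms: the variances of the potential on the two classes and the squared difference of the means. Thus (B) gives a constant $\bar v$ such that

$$\sum_{\rm crossing}S_{ij}\big[(v_i-\bar v)^2+(v'_j-\bar v)^2\big]\le\Pi\times(\text{energy within }O(\ell)\text{ blocks of the cut}).$$

The current $\dot S$ is conserved at every row and column in this region, and its net flux across $t$ vanishes. Summation by parts and Cauchy–Schwarz therefore bound the energy between two such cuts by $\Pi$ times the energy within $O(\ell)$ blocks of them. So the energy within distance $p$ of the main cut grows by a factor at least $1+1/\Pi$ when $p$ increases by $C\ell$. These constants do not depend on $W$. Choose $W$ so that the energy within distance $W$ is at most $e^{-4\Lambda}$ times the total energy $\mathcal E$.

To bound $\mathcal E$, consider the rows and columns with potential above $z$. Let $k(z)$ be the difference between the numbers of columns of $T$ and of $I$ among them. All currents across the boundary of this set have the same direction, and their total is $|k(z)|\le N$. Hence $|\dot S_{ij}|\le N$ and $\mathcal E=\int|k(z)|\,dz$.

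The mass across that boundary is at least the distance from $\lambda k(z)$ to an integer. This is at least $e^{-\Lambda}|k(z)|$, unless $\lambda$ lies within $e^{-\Lambda}$ of a fraction with denominator at most $N$. Outside this set of negligible measure,

$$\mathcal E\le e^\Lambda\sum S_{ij}|v_i-v'_j|\le e^\Lambda\sqrt{N\mathcal E}.$$

For such $\lambda$ we get $|\dot S_{ij}|\le\sqrt Ne^{-\Lambda}$ within distance $W$. Integration over $\lambda$ proves (A).

Statement (B) has a second consequence.

*(C) Suppose two undirected paths of $G$, with all flows at least $\tau$, traverse the same stretch of $C\ell$ blocks beside a main cut. Then they are joined within that stretch by a path with all flows at least $\tau/\Pi$.*

Let $r(v)$ and $c(v)$ be the row and column classes that contribute most to the flow through a vertex $v$. At an interior vertex, origin and destination are independent up to a bounded factor. So for an edge $v\to v'$ of flow at least $\tau$, the pairs $(r(v),c(v))$, $(r(v),c(v'))$ and $(r(v'),c(v'))$ have mass at least $\tau/\Pi$.

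Each path thus yields a chain of such pairs. Take $t$ in the middle of the stretch, and represent each split class by its larger part. Both chains contain a crossing pair, and (B) links them. Finally, any local flow of size $\tau/\Pi$ between two vertices contains a path with flows at least $\tau/\Pi$, for a larger $\Pi$, because only $\Pi$ edges are available. This converts the links back into paths of $G$ and proves (C).

We next show that $n_e$ stays close to $m_e$. Condition on $T$. Sort the routes from $I$ into $q\le\Pi$ kinds, according to their first edge, their last edge, and whether they contain $e$. Kind $k$ contributes a rank-one matrix $\alpha_{ik}\gamma_{kj}$. Scale the sum of these matrices to agree with $S^T$ up to negligible error. Normalize $\sum_i\alpha_{ik}=1$, and put $\mu_k=\sum_j\gamma_{kj}$.

The configurations with $\nu_k$ routes of kind $k$ have total weight

$$\Big(\prod_k\nu_k!\Big)\;[z^\nu]\prod_i\sum_k\alpha_{ik}z_k\;\cdot\;[z^\nu]\prod_j\sum_k\gamma_{kj}z_k .$$

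Evaluate the two polynomials at $z_k=\nu_k$ and $z_k=\nu_k/\mu_k$, respectively. The arithmetic–geometric mean inequality bounds the two coefficients by $\prod\nu_k^{-\nu_k}$ and $\prod(\mu_k/\nu_k)^{\nu_k}$. The van der Waerden bound states that a doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n\ge e^{-n}$ [14]. With Stirling's formula,

$$\Pr(\nu\mid T)\le e^\Pi\exp\Big[-\sum_k(\sqrt{\nu_k}-\sqrt{\mu_k})^2\Big].$$

There are at most $e^\Pi$ vectors $\nu$. Together with (A), this bounds the conditional mean of $\exp[\frac12(\sqrt{n_e}-\sqrt{m_e})^2]$ by $e^\Pi$. Given the routes, Chernoff's inequality bounds the mean of $\exp[(\sqrt{\kappa n_e}-\sqrt{n_e^\circ})_+^2]$ by $N+1$. Define

$$D_b=\sum_{e\in b}\Big[(\sqrt{n_e}-\sqrt{m_e})^2+(\sqrt{\kappa n_e}-\sqrt{n^\circ_e})_+^2\Big].$$

Disjoint sets $I$ are independent given their images. Split the terms into $\Pi$ groups, within each of which the sets $I$ are disjoint. The inequalities of Hölder and Jensen then give

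$$\mathbb E\exp\Big(\sum_{b\in V}D_b/\Pi\Big)\le e^{|V|}\qquad\text{for every set }V\text{ of blocks}.\tag8$$

The flows are cheap to compute. On $I\times I$ put $J(\xi)=\sum_i\ln\sum_jA^0_{ij}e^{\xi_j}-\sum_j\xi_j$. The relative entropy of $S^I$ with respect to the row-normalized matrix $A^0_{ij}e^{\xi_j}$ equals $J(\xi)-\inf J$. Minimizing $J$ to within $O(1)$ therefore gives every $\sqrt{m_e}$ to within $O(1)$. It suffices to search $|\xi|\le e^{O(\Lambda)}$: by Hall's condition, narrowing a gap between the sorted $\xi_j$ to $R+3\ln N$ raises $J$ by at most $1/N$.

With the unscaled rank-one decomposition, the task is to minimize the following convex function of $q$ variables:

$$\sum_i\ln\sum_k\alpha_{ik}e^{z_k}-\max\Big\{\sum_j\xi_j:\ \sum_j\gamma_{kj}e^{\xi_j}\le e^{z_k}\text{ for all }k\Big\}.$$

The inner maximum has a Lagrange dual in $q$ variables, which also yields $\xi$. Two nested runs of the ellipsoid method [18] thus cost $\Pi|I|$ operations. Henceforth $m_e$ denotes the computed flow, raised to at least $1$. Equation 8 remains valid, and so does (C) for $\tau\ge H$.

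**Step 4: a sparse lattice of counts.** Order the cuts with the main cuts first, and the others by decreasing power of two dividing their index. Order the channel edges accordingly.

For a channel edge $e$ away from the main cuts, obtain $G_e$ by deleting $e$ and all earlier channel edges. At a main cut, delete only $e$ and the earlier channel edges of that cut, and contract each side beyond $C\ell$ blocks to one vertex. Let $\tau_e$ be the largest $\tau\le m_e$ for which the ends of $e$ are joined in $G_e$ by a path with all flows at least $\tau$. Put $\tau_e=0$ if there is no path.

Call block $b$ *bad* if $D_b>H$. The definition of $\tau_e$ has two consequences.

First, $n_e$ can be predicted from earlier counts. If $\tau_e=m_e$, the prediction is $c_e=m_e$. Otherwise, take the component of one end of $e$ among the edges of $G_e$ with flow above $\tau_e$. Conservation on this component expresses $n_e$ through a constant, earlier channel counts, and at most $\Pi$ counts on edges with flow at most $\tau_e$. Replacing these last counts by their flows defines $c_e$. When no block is bad,

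$$|n_e-c_e|\le H^2(\sqrt{\tau_e}+1).\tag9$$

At a main cut, $c_e$ involves only that cut. Elsewhere it also involves the two enclosing earlier cuts.

Second, if $\tau_e\ge H$, then $e$ lies on a simple undirected cycle of $G$ with at most $\Pi$ edges, all of flow at least $\tau_e/\Pi$, that contains no earlier channel edge. At a main cut, (C) provides the shortcuts around the contracted vertices.

Now put

$$M_e=\max\big(1,\lfloor\sqrt{\tau_e}/H^2\rfloor\big),\qquad\chi_e=M_e\,1[M_e\text{ divides }n_e],\qquad\chi=\prod_e\chi_e .$$

We insert $\chi$ in the sum for $Z$ and impose Eq. 9. Given the earlier counts, each $n_e$ then has only $O(H^4)$ values. We must show that the sum barely changes.

Suppose $M_e>1$. Condition on the routes that are not plain, and on the plain counts up to a circulation $k$ around the cycle of $e$. Call this conditioning $\mathcal F$. It fixes all earlier channel counts. Counting the ways to join routes at each vertex gives the conditional law

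$$p(k)\propto\omega^k\,\frac{\prod_v(n_v^\circ+\epsilon_vk)!}{\prod_{e'}(n^\circ_{e'}\pm k)!},\qquad\epsilon_v\in\{0,\pm1\}.$$

Here $\omega>0$, the products run over the interior vertices and the edges of the cycle, and $n_v^\circ$ counts plain routes through $v$.

Consider the interval of $k$ on which all these edge counts are at least $\tau_e/H$. Outside it, or within distance two of its ends, the cycle meets a bad block. Over this interval $p$ extends analytically, with $|(\ln p)''|\le\Pi H/\tau_e$. Thus $|p(k+z)|\le C[p(k)+p(k+1)]$ for $0\le\operatorname{Re}z\le1$ and $|\operatorname{Im}z|\le HM_e$.

Let $\vartheta=2\pi a/M_e$ with $0<a<M_e$. Integrate $p(z)e^{i\vartheta z}/(e^{2\pi iz}-1)$ around the rectangle of half-height $HM_e$ whose vertical sides lie at half-integers just inside the interval. The residues give $\sum p(k)e^{i\vartheta k}$. The horizontal sides contribute $O(e^{-H})$. The vertical sides and the omitted terms contribute at most $CHM_e$ times the probability of meeting a bad block. Summing over $a$,

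$$\big|\mathbb E[\chi_e\mid\mathcal F]-1\big|\le e^{-\Lambda}+N^3\Pr(\text{the cycle meets a bad block}\mid\mathcal F).\tag{10}$$

Let $F\ge0$ depend only on counts in a set $V$ of blocks. Remove the factors of $\chi$ from $\mathbb E[\chi F]$ in reverse order, keeping a set $U$ of blocks required to be bad, initially empty.

- If the cycle of $e$ meets $U\cup V$, use $\chi_e\le N$. This happens at most $\Pi$ times per block.
- Otherwise use Eq. 10. Its last term adds one block to $U$.

Each $U$ arises in at most $\Pi^{|U|}$ ways, so

$$\mathbb E[\chi F]\le2\sum_{U\cap V=\emptyset}e^{\Pi(|U|+|V|)}\,\mathbb E\big[F\,1[\text{all of }U\text{ is bad}]\big].$$

Take for $F$ the exponential in Eq. 8. By Eq. 8 for $U\cup V$, each bad block costs a factor $e^{1-H/\Pi}$. Hence $\mathbb E[\chi F]\le4e^{\Pi|V|}$. The inequalities of Markov and Hölder now give

$$\mathbb E\big[\chi\,1[b\text{ is bad}]\big]\le e^{-\Lambda},\qquad\mathbb E\Big[\chi\exp\Big(\delta\sum_{b\in V}D_b\Big)\Big]\le4\cdot2^{|V|}.\tag{11}$$

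These bounds also hold for every initial part of the product $\chi$. Telescoping with Eq. 10 shows that $\mathbb E\chi-1$ is negligible. The first bound shows that imposing Eq. 9 has a negligible effect.

**Step 5: decoupling the blocks.** Label the $n$ routes through each channel by *slots* $1,\dots,n$, and divide by $n!$. A configuration then consists of a bijection in each block from its incoming to its outgoing items, with a grid point for each match. With the counts fixed, adjacent blocks interact only through one factor $g$ per slot.

For each channel, rescale $a_u$ and $a'_u$ so that $g$ becomes $1+f$, where

$$\sum_w\rho_wf(w,w')=\sum_{w'}\rho'_{w'}f(w,w')=0 .$$

Here $\rho$ and $\rho'$ are probability vectors within $1/N$, in $\ell^1$, of the proportions of the flows on the two sides of the channel. This takes $O(\Lambda)$ alternating row and column normalizations, with $\rho,\rho'$ defined as the marginals actually reached. The cross ratios of $1+f$ equal those of $g$. Averaging them gives $f=O(\delta^{19})$, so $\sum|f|\le\delta^9$.

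The centering implies

$$f(w,w')=\sum_{z,z'}f(z,z')\,(1_{w=z}-\rho_z)(1_{w'=z'}-\rho'_{z'}).$$

Expand $\prod(1+f)$ in this way. A slot that contributes $f$ is *marked*, with label $(z,z')$. We keep only the terms with at most $K$ marked slots at each cut.

To bound the error, note that the slots can be permuted independently on the two sides of a channel. We may therefore replace $\prod(1+sf)$ by its average $\Phi(s)$ over the $n!$ pairings of the two sides. Put $d=17(D_b+1)$, and let $n_w$ count the slots at grid point $w$ on one side. Normalizing the vectors of square roots of counts and of flows gives

$$\sum_w|n_w-n\rho_w|\le4\sqrt{nD_b}+1\le\sqrt{nd},$$

and likewise on the other side.

For $k$ given labels, write $\eta_l=1_{w=z_l}-\rho_{z_l}$. The sum of $\eta_1\cdots\eta_k$ over distinct slots is the coefficient of $\xi_1\cdots\xi_k$ in $\prod_{\rm slots}(1+\sum_l\xi_l\eta_l)$. Use $|1+\xi|\le e^{\operatorname{Re}\xi+|\xi|^2/2}$ and Cauchy's estimate at radius $(\sqrt{nd}+\sqrt{nk})^{-1}$. This bounds the sum by $e^k(\sqrt{nd}+\sqrt{nk})^k$. Since $n!/(n-k)!\ge(n/e)^k$,

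$$\big|[s^k]\Phi\big|\le(2e^3\delta^9)^k\frac{(d+k)^k}{k!}\le\delta^{6k}e^{\delta^2d}.$$

Hence $|\Phi(s)|\le e^{2\delta^2d}$ for $|s|=1/\delta$.

For a lower bound, regard $M=1+f$ as an $n\times n$ matrix on the slots. Let $r$, $r'$ and $\bar f$ be the row means, column means and overall mean of $f$. Then $|r|,|r'|\le\delta^9\min(1,\sqrt{d/n})$ and $|\bar f|\le\delta^9\min(1,d/n)$. The positive matrix $B=M-r-r'+\bar f$ has unit row and column means. The van der Waerden bound, applied after scaling $M$, gives

$$\ln\Phi(1)\ge\frac1n\sum B\ln\frac MB\ge n\bar f-\frac2n\sum(r+r'-\bar f)^2\ge-\delta^2d .$$

Let $\Phi_b$ be the product over the channels at cut $b$, and let $\tilde\Phi_b$ be its Taylor polynomial of degree $K$. Cauchy's estimate and $\delta^K\le e^{-\Lambda}$ give

$$\Big|\frac{\tilde\Phi_b(1)}{\Phi_b(1)}-1\Big|\le e^{-\Lambda}e^{\delta D_b},\qquad\frac1{\Phi_b(1)}\le2e^{\delta D_b}.\tag{12}$$

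The truncation inserts $\prod_b\tilde\Phi_b(1)/\Phi_b(1)$ into the expectation. By Eqs. 11 and 12, its relative effect is at most $4\sum_{V\ne\emptyset}(2e^{-\Lambda})^{|V|}$, which is negligible.

The *state* of a cut now consists of its channel counts and the numbers of marks of each channel and label. Given the earlier cuts, there are $\exp(O(K\ln\Lambda))$ states. With all states fixed, the sum factorizes into explicit factors at the cuts and one permanent per block.

**Step 6: the block permanents.** Consider a row block; column blocks are treated by transposition. The rows of its matrix $M'$ are the original rows and the incoming slots, and its columns are the outgoing slots. We may discard matrices that are not square or have size above $N$.

Let $M\ge0$ be the same matrix without marks. Then $|M'|\le M$, and the two differ in at most $2K$ rows and columns. The columns of both fall into $q=O(K)$ types of identical columns, with $\nu_k$ of type $k$.

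Use the ellipsoid method to minimize $\sum_i\ln\sum_kM_{ik}e^{z_k}-\nu\cdot z+e^{-C\Lambda}|z|^2$. Let the rows choose types independently with probabilities $\pi_{ik}\propto M_{ik}e^{z_k}$. If $\operatorname{per}M>0$, the unregularized function lies at most $e^{O(\Lambda)}$ below its value at zero. Its gradient at the minimizer is then negligible, so the mean counts equal $\nu$ up to negligible error. If this test fails, both permanents vanish.

Otherwise, consider the matrix with $\nu_k$ copies of the column $\pi_{\cdot k}/\nu_k$. By the max-flow min-cut theorem, it dominates $1-1/(2N)$ times a doubly stochastic matrix. The van der Waerden bound therefore shows that the counts equal $\nu$ with probability at least $e^{-\Pi}$. Up to a known factor, this probability is $\operatorname{per}M$. Up to the same factor, $\operatorname{per}M'$ is the corresponding coefficient with signed weights $\pi'$, where $|\pi'|\le\pi$ and $\sum|\pi'-\pi|=O(K)$.

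Take a maximum spanning tree on the types, for the weights $\omega_{kk'}=\sum_i\pi_{ik}\pi_{ik'}$. The total count on one side of a tree edge of weight $\omega$ has variance at most $q^2\omega$. These totals determine all the counts. Extract the coefficient by a discrete Fourier transform of length $\lceil H^2(\sqrt\omega+1)\rceil$ in each total. Bernstein's inequality bounds the aliasing error by $e^{-2H}$.

If a tree edge carries frequency $\vartheta$, the phases of its two end types differ by $\vartheta$. The product over rows then has modulus at most $\exp[O(K)-\omega(1-\cos\vartheta)]$. We keep only the frequencies with $\omega(1-\cos\vartheta)\le H^2$, of which there are $O(H^3)$ per edge. This gives $\operatorname{per}M'$ within $e^{-H}\operatorname{per}M$. Identical slots are handled by taking powers, so a block with $n$ original rows costs $(n+1)\exp(O(K\ln\Lambda))$ operations.

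These errors are harmless. Expand the total error over the nonempty set $U$ of blocks at which an error term is taken. At the at most $2|U|$ adjacent cuts, bound the sum over marks by $e^\Pi$ times the unmarked weight, and use the second part of Eq. 12. At the other cuts use its first part. By Eq. 11, the relative error is $O\big(\sum_{U\neq\emptyset}e^{(\Pi-H)|U|}\big)$, which is negligible.

**Step 7: assembling the averages.** Given the states at two consecutive main cuts, sum over the states at their midpoint and recurse on both halves. The depth is $\log_2W=O(\ln\Lambda)$, so each transfer matrix requires $\exp(O(K\ln^2\Lambda))$ evaluations of each block. Multiplying the transfer matrices gives $Z$ within the stated cost. We store the partial products from both ends.

To obtain $ZP_{ij}$, delete row $i$ and column $j$, keep the same network and states, and multiply the result by the total weight of the routes from $i$ to $j$. Steps 4–6 apply with all expectations restricted to the event $\sigma(i)=j$. The route of $i$ is held fixed and left out of the counts. This changes each count by at most one, which preserves Eqs. 8 and 9. The telescoping in Step 4 now starts from $P_{ij}$ instead of $1$, so the absolute error in $P_{ij}$ is negligible.

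These computations can be shared. Block matrices that lack different rows of one class differ in a single row, and only by bounded factors after normalization. They can use the same scaling, tree and frequencies. Prefix and suffix products then give all single-deletion permanents of a block, at an extra cost factor $\Pi$.

For each row block and column block within distance $\ell$, the total route weight is a sum of $O(\Lambda)$ products $\alpha_i\gamma_j$, one for each first grid point. For each product, first sum the permanents of the column block over the deleted column $j$, with coefficients $\gamma_jO_j$. Each $Z\bar O_i$ then requires $\Pi$ recomputations of at most two transfer matrices from tabulated block weights. This costs $\exp(O(K\ln^2\Lambda))$ per row, and the theorem follows. ∎

To see what the complete average gains over Eq. 1, consider one equilibrium snapshot. Conditioning $V_i$ on the unordered set of configurations gives $\bar O_i$. Hence $\operatorname{Var}\bar O_i\le\operatorname{Var}V_i$, by the usual Rao–Blackwell argument.

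The gain can be of order $N$. Suppose $O$ has mean zero and variance one on every energy shell. The weight of $O_i$ in Eq. 1 has mean at least $\frac12$, because $\mathbb Ep_{ij}=\mathbb E[2p_{ij}(1-p_{ij})]\le\frac12$. Now suppose $k$ inverse temperatures lie within $1/\Delta E$ of $\beta_i$, where $\Delta E$ is the energy range of the model. Exchanging two of them gives $P_{ij}\le eP_{i'j}$, so $P_{ij}\le e/k$. Therefore

$$\operatorname{Var}V_i\ge\frac14,\qquad\operatorname{Var}\bar O_i=\mathbb E\sum_jP_{ij}^2\le\frac ek .$$

The theorem uses only the form $e^{x_iy_j}$ of the weights. It therefore also covers ladders in chemical potential, linear interpolation between Hamiltonians, and harmonic umbrellas of equal stiffness. Exchanging rows and columns gives the mean temperatures that enter infinite-swapping dynamics. A bias that is affine in $\beta$ can be absorbed, but an unrelated bias at each temperature, which Ref. [3] allows, is not covered.

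The constants in the proof are very large. For a few tens of replicas, exact evaluation of the permanents remains preferable. The result establishes that, as the ladder grows, including every virtual move costs only a factor $N^{o(1)}$ more than reading the energies.
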